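\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}

\title{Accelerating invasions under nonlinear diffusion:\\ a short proof by waves of constant speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro and Giletti located the level sets of solutions of monostable equations with porous medium or fast diffusion, an algebraic initial tail and possibly a weak Allee effect. We give a short proof of all their results. No accelerating subsolution is needed: every lower bound comes from subsolutions of constant speed, described by one first order inequality, the speed being chosen according to the time of observation. Every upper bound comes from one supersolution. The argument also gives the exact exponent of acceleration in the range that was later treated with self-similar solutions.
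\end{abstract}

\section{Introduction}

We study the {\it speed of invasion} for the equation
\begin{equation}\label{eq}
\partial_t u=\partial_{xx}(u^m)+f(u),\quad t>0,\ x\in\R,
\end{equation}
where $m>0$ and $f$ is monostable. Three exponents compete. The first is $m$, which separates {\it porous medium diffusion} ($m>1$) from {\it fast diffusion} ($m<1$). The second is the order $\beta\ge1$ at which $f$ vanishes at zero, $\beta=1$ being the Fisher-KPP case and $\beta>1$ a weak {\it Allee effect}. The third is the rate $\alpha>0$ at which the front-like initial datum decays, $u_0(x)\approx x^{-\alpha}$ as $x\to+\infty$. Our purpose is to give a simple proof of the results of Alfaro and Giletti \cite{AG}, which describe the outcome of this competition.

\medskip
\noindent{\bf Linear diffusion.} For $m=\beta=1$, Hamel and Roques \cite{HR} showed that algebraic tails make the level sets move exponentially fast; see Henderson \cite{Hen} for finer estimates. For $m=1$ and $\beta>1$, Alfaro \cite{A} proved that acceleration occurs exactly when $\alpha(\beta-1)<1$, and that it is then polynomial. Reactions lying between these two cases are considered in \cite{BCZ}.

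\medskip
\noindent{\bf Nonlinear diffusion.} Fast diffusion can accelerate an invasion whatever the initial tail \cite{KM,AV}. The general problem was treated in \cite{AG}. There, following \cite{HR,A}, the lower bounds rest on {\it accelerating subsolutions} $w-Aw^{1+\eta}$, where $w$ solves $\partial_tw=\rho w^\beta$. Estimating $\partial_{xx}\big((w-Aw^{1+\eta})^m\big)$ is the bulk of the work, and it is done separately in three parameter ranges. The proof also uses a phase plane analysis and the tail estimate of Herrero and Pierre \cite{HP}. In the range $m+\frac2\alpha\le\beta<2-m$ the exponent of acceleration was left open. It was found in \cite{AG2} through the construction of a self-similar solution.

\medskip
\noindent{\bf Waves of constant speed.} Comparison with waves of arbitrarily large speed is a known way to prove that acceleration occurs, see \cite[Theorem 1.1 b)]{HR} and \cite[Section 3]{AG}. Our observation is that it also gives the sharp rate. One only has to record how far to the left a wave of speed $c$ must start in order to lie below $u_0$. Each wave then bounds the level sets by a straight line in the $(t,x)$ plane, and the accelerating curve is the envelope of these lines. We describe a wave by its flux as a function of its height, a classical device (see \cite{Eng,GK}). Being a subsolution then reduces to the inequality \eqref{flux} below, which we check for explicit functions, and there is no need to distinguish $m>1$ from $m<1$.

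For the upper bounds we keep the supersolution of \cite{HR,A,AG}, including the idea from \cite{AG} of enlarging its prefactor in a critical case. We only arrange the computation so that it covers all regimes at once, including the one without acceleration.

\section{Assumptions and main results}

The setting is that of \cite{AG}, and the next two assumptions are always in force.

\begin{assumption}[Initial condition]\label{ass:u}
The function $u_0:\R\to(0,1]$ is uniformly continuous, tends to $0$ at $+\infty$, and satisfies $\liminf_{x\to-\infty}u_0(x)>0$.
\end{assumption}

\begin{assumption}[Monostable nonlinearity]\label{ass:f}
The function $f\in C^1([0,1])$ vanishes at $0$ and $1$ and is positive in between.
\end{assumption}

Let $u$ be the solution of \eqref{eq} starting from $u_0$. It is continuous on $[0,+\infty)\times\R$, and for $t>0$ it satisfies $0<u<1$ and is therefore classical. These standard facts (see \cite{HP,Vaz,LSU}) are the only ones we take from the theory of the equation.

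We fix $x_0>1$ and $s_0\in(0,1)$. The following conditions, in which $\beta\ge1$ and all constants are positive, are assumed only where stated:
\begin{align}
u_0(x)&\ge Cx^{-\alpha}\quad\text{for }x\ge x_0,\label{u-}\\
f(s)&\ge rs^\beta\quad\text{for }0\le s\le s_0,\label{f-}\\
u_0(x)&\le\overline Cx^{-\alpha}\quad\text{for }x\ge x_0,\label{u+}\\
f(s)&\le\overline rs^\beta\quad\text{for }0\le s\le1.\label{f+}
\end{align}

We call $x^-(t)$ a {\it lower bound} if, for each $\lambda\in(0,1)$, we have $u(t,\cdot)>\lambda$ on $(-\infty,x^-(t)]$ for all large $t$. We call $x^+(t)$ an {\it upper bound} if, for each $\lambda\in(0,1)$, we have $u(t,\cdot)<\lambda$ on $[x^+(t),+\infty)$ for all large $t$. When both hold, the level sets $E_\lambda(t):=\{x:u(t,x)=\lambda\}$ satisfy
$$
\emptyset\ne E_\lambda(t)\subset(x^-(t),x^+(t))\quad\text{for all large }t.
$$
The regimes correspond to the three possible values of
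$$
\Gamma:=\max\left(\frac1\alpha,\Gamma_0\right),\qquad\text{where}\quad\Gamma_0:=\max\left(\beta-1,\frac{\beta-m}2\right).
$$

\begin{theo}[Localization of the level sets]\label{th}
Let $m>0$, $\alpha>0$, $\beta\ge1$, and let $\ep>0$ be small.
\begin{itemize}
\item[$(i)$] {\rm Fisher-KPP case.} Let $\beta=1$, so that $\Gamma=\max(\frac1\alpha,\frac{1-m}2)$, and assume \eqref{u-}--\eqref{f+}. Then $e^{(r-\ep)\Gamma t}$ is a lower bound and $e^{(\overline r+\ep)\Gamma t}$ is an upper bound. If $\Gamma=\frac{1-m}2$, condition \eqref{u-} can be dropped.

\item[$(ii)$] {\rm No acceleration.} Let $\beta\ge\max(1+\frac1\alpha,2-m)$. Assume \eqref{u+}, and \eqref{f+} for $s\le s_0$ only. Then there are $c_0,c_1>0$ such that $c_0t$ is a lower bound and $c_1t$ is an upper bound.

\item[$(iii)$] {\rm Acceleration by the tail.} Let $1<\beta<1+\frac1\alpha$. Under \eqref{u-} and \eqref{f-},
$$
\left((r-\ep)C^{\beta-1}(\beta-1)t\right)^{\frac1{\alpha(\beta-1)}}\quad\text{is a lower bound.}
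$$
If also $\beta<m+\frac2\alpha$, which is automatic when $m\ge1$, then under \eqref{u+} and \eqref{f+},
$$
\left((\overline r+\ep)\overline C^{\beta-1}(\beta-1)t\right)^{\frac1{\alpha(\beta-1)}}\quad\text{is an upper bound.}
$$

\item[$(iv)$] {\rm Acceleration by fast diffusion.} Let $1<\beta<2-m$. Under \eqref{f-}, $k\,t^{\frac{\beta-m}{2(\beta-1)}}$ is a lower bound for some $k=k(m,\beta,r)>0$. If also $\beta\ge m+\frac2\alpha$, then under \eqref{u+} and \eqref{f+}, $K\,t^{\frac{\beta-m}{2(\beta-1)}}$ is an upper bound for some $K>0$.
\end{itemize}
\end{theo}

This contains all the main results of \cite{AG}, which we number as in the arXiv version. Part $(i)$ gives Theorem 2.3 and Corollary 2.4, and part $(ii)$ is Theorem 2.5. Part $(iii)$ gives Theorems 2.6 and 2.7 and the first assertion of Theorem 2.8 $(ii)$. The rest of Theorem 2.8 follows from $(iv)$, because $\frac{\beta-m}{2(\beta-1)}$ exceeds both $1$ and $\frac{1-m}{2(\beta-1)}$.

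The exponent in $(iv)$ is due to \cite{AG2}. That paper also relates the constants to the blow-up point of a self-similar profile. We do not recover this refinement, and our $k$ and $K$ are not claimed to be optimal.

\medskip

Section \ref{s:waves} introduces the travelling subsolutions and shows that propagation is at least linear. The accelerating lower bounds are proved in Section \ref{s:lower} and the upper bounds in Section \ref{s:upper}.

\section{Travelling subsolutions and positive speed of propagation}\label{s:waves}

We write $\mathcal Lv:=\partial_tv-\partial_{xx}(v^m)-f(v)$. For completeness we first prove the comparison principle in the form we need, by the usual weighted $L^1$ argument (compare \cite{HP}).

\begin{lem}[Comparison]\label{lem:comp}
Let $v:[0,+\infty)\times\R\to[0,1]$ be continuous, and of class $C^{1,2}$ in $\mathcal O:=\{t>0,\ 0<v<1\}$.
\begin{itemize}
\item[$(a)$] If $v<1$, $\mathcal Lv\le0$ in $\mathcal O$ and $v(0,\cdot)\le u_0$, then $v\le u$.
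\item[$(b)$] If $v>0$, $\mathcal Lv\ge0$ in $\mathcal O$ and $v(0,\cdot)\ge u_0$, then $v\ge u$.
\end{itemize}
\end{lem}

\begin{proof}
In case $(a)$ put $z:=(v-u)_+$ and $y:=(v^m-u^m)_+$; in case $(b)$ exchange $u$ and $v$. Let $L:=\max|f'|$. In $\mathcal O$, Kato's inequality \cite{Kato}, namely $(Y_+)''\ge\mathbf 1_{\{Y>0\}}Y''$, gives $\partial_tz\le\partial_{xx}y+Lz$ in the sense of distributions. Near any other point with $t>0$ we have $y=z=0$, because $0<u<1$. The inequality thus holds in $(0,+\infty)\times\R$. Test it against $\phi(x):=1/\cosh(x/R)$, which satisfies $\phi''\le\phi/R^2$ and $\int\phi=\pi R$. Since $0\le y\le1$, we get $\frac d{dt}\int z\phi\le L\int z\phi+\pi/R$, whence $\int z\phi\le\pi te^{Lt}/R$. Letting $R\to+\infty$ gives $z=0$.
\end{proof}

Fix $\kappa>0$ so small that
\begin{equation}\label{kappa}
2\kappa\le s_0\quad\text{and}\quad u_0\ge2\kappa\ \text{ on }(-\infty,x_0].
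\end{equation}
For lower bounds it suffices to consider levels $\lambda\in(\kappa,1)$. As in \cite{A,AG}, we first reach a small level and then raise it in bounded time. The second step can be done at a single minimum point.

\begin{lem}[From level $\kappa$ to level $\lambda$]\label{lem:lift}
There is $\tau=\tau(m,f,\kappa,\lambda)>0$ such that, if $t_*>\tau$ and $u\ge\kappa$ in $Q:=[t_*-\tau,t_*]\times[x_*-\tau,x_*+\tau]$, then $u(t_*,x_*)>\lambda$.
\end{lem}

\begin{proof}
Suppose that $u(t_*,x_*)\le\lambda$. The function $u^m+(t_*-t)/\tau+(x-x_*)^2/\tau^2$ is at most $\lambda^m<1$ at $(t_*,x_*)$, and exceeds $1$ on the bottom and the sides of $Q$. At a point where it is minimal over $Q$ we therefore have $\kappa\le u\le\lambda$, $\partial_t(u^m)\le1/\tau$ and $\partial_{xx}(u^m)\ge-2/\tau^2$. By \eqref{eq}, $f(u)\le u^{1-m}/(m\tau)+2/\tau^2$ at this point. This is impossible for large $\tau$, since $\min_{[\kappa,\lambda]}f>0$.
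\end{proof}

All our lower bounds come from the next proposition. It is essential that $\tau$, given by Lemma \ref{lem:lift}, does not depend on $c$, $p$ or $b$.

\begin{prop}[Subsolutions travelling at speed $c$]\label{prop:wave}
Let $c>0$. Let $p\in C^1((0,2\kappa])$ be positive on $(0,2\kappa)$, vanish at $2\kappa$, and satisfy
\begin{equation}\label{flux}
p(s)\big(c-p'(s)\big)\le ms^{m-1}f(s),\quad0<s<2\kappa.
\end{equation}
Define $Z(s):=\int_s^\kappa\frac{m\sigma^{m-1}}{p(\sigma)}\,d\sigma$, and let $b\in\R$ be such that
\begin{equation}\label{order}
u_0\big(b+Z(s)\big)\ge s,\quad0<s<2\kappa.
\end{equation}
Then
\begin{equation}\label{line}
u(t,x)>\lambda\quad\text{whenever }t>\tau\text{ and }x\le b+c(t-\tau)-\tau.
\end{equation}
If $Z(0)<+\infty$, then \eqref{order} holds with $b=-Z(0)$.
\end{prop}

\begin{proof}
Since $p$ is $C^1$ and vanishes at $2\kappa$, the function $Z$ decreases from $Z(0)\in(0,+\infty]$ to $-\infty$ on $(0,2\kappa)$. Let $V$ be its inverse, extended by $0$ on $[Z(0),+\infty)$ if $Z(0)$ is finite. Where $V>0$,
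$$
(V^m)'=-p(V),\qquad V'=-\frac{p(V)}{mV^{m-1}},\qquad(V^m)''=\frac{p(V)p'(V)}{mV^{m-1}}.
$$
Hence $v(t,x):=V(x-b-ct)$ satisfies, where it is positive,
$$
\mathcal Lv=\frac{p(v)\big(c-p'(v)\big)}{mv^{m-1}}-f(v)\le0.
$$
Condition \eqref{order} says that $v(0,\cdot)\le u_0$, so $v\le u$ by Lemma \ref{lem:comp}. As $V(0)=\kappa$, we get $u\ge\kappa$ in $\{x\le b+ct\}$, and Lemma \ref{lem:lift} gives \eqref{line}. The last assertion follows from \eqref{kappa} and $Z(s)\le Z(0)$.
\end{proof}

To make $p$ vanish at $2\kappa$ we use the $C^1$ cut-off $\chi(s):=1-(s/\kappa-1)_+^2$, which equals $1$ on $[0,\kappa]$.

\begin{cor}[Positive speed]\label{cor:linear}
There is $c_0>0$ such that $c_0t$ is a lower bound.
\end{cor}

\begin{proof}
Take $p=cP$ with $P(s):=(1+s)\chi(s)$. The left-hand side of \eqref{flux} is $c^2P(1-P')$, which vanishes on $(0,\kappa]$. On $[\kappa,2\kappa]$ the right-hand side has a positive minimum. So \eqref{flux} holds for some small $c>0$ independent of $\lambda$. Since $Z(0)<+\infty$, \eqref{line} gives the result with $c_0=c/2$.
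\end{proof}

\section{Lower bounds on the level sets}\label{s:lower}

Given $\rho>0$, we set, for $0<s\le1$ and $\theta\ge0$,
$$
H(s):=\int_s^1\frac{d\sigma}{\rho\sigma^\beta},\qquad
W(\theta):=\begin{cases}e^{\rho\theta}&\text{if }\beta=1,\\ \big(1+\rho(\beta-1)\theta\big)^{\frac1{\beta-1}}&\text{if }\beta>1.\end{cases}
$$
Thus $H(s)$ is the time needed to go from $s$ to $1$ under $\dot w=\rho w^\beta$, and $H(s)=\theta$ exactly when $s=1/W(\theta)$. For fixed $M,a>0$ and $T\in\R$ we have, as $t\to+\infty$,
\begin{equation}\label{asympt}
\big(MW(t+T)\big)^a\sim\begin{cases}\text{const}\cdot e^{\rho at}&\text{if }\beta=1,\\ \big(\rho M^{\beta-1}(\beta-1)t\big)^{\frac a{\beta-1}}&\text{if }\beta>1.\end{cases}
\end{equation}

In the rest of this section we assume \eqref{f-}, take $\rho\in(0,r)$ and put $q:=m+\beta-1>0$.

\begin{lem}[Waves of large speed]\label{lem:fast}
For all large $c$, the function
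$$
p(s):=\frac{m\rho}c\,(s+\delta)^q\chi(s)
$$
satisfies \eqref{flux} in each of the following cases:
$$
(a)\quad\delta=0;\qquad\qquad(b)\quad q<1\ \text{ and }\ \delta^{1-q}=qm\rho/c^2.
$$
\end{lem}

\begin{proof}
By \eqref{f-} it is enough to show that $p(c-p')\le mrs^q$. In both cases $\delta\to0$ as $c\to+\infty$. Hence, uniformly on $[\kappa,2\kappa]$, $p(c-p')$ converges to $m\rho s^q\chi(s)<mrs^q$, which settles this interval.

On $(0,\kappa]$ we have $p(c-p')=m\rho(s+\delta)^q(1-p'/c)$. In case $(a)$ this is at most $m\rho s^q$, because $p'\ge0$. In case $(b)$,
$$
1-\frac{p'(s)}c=1-\left(\frac\delta{s+\delta}\right)^{1-q}\le1-\frac\delta{s+\delta}=\frac s{s+\delta},
$$
so that $p(c-p')\le m\rho s(s+\delta)^{q-1}\le m\rho s^q$.
\end{proof}

\subsection{Acceleration by the tail}

Assume \eqref{u-} and $\alpha(\beta-1)<1$. The function
$$
\xi(\theta):=\big(CW(\theta)\big)^{1/\alpha}
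$$
is then convex, and $\xi'(\theta)\to+\infty$ as $\theta\to+\infty$. We send a wave along one of its tangents. Given a large $t$, let
$$
\theta:=t-\tau-1,\qquad c:=\xi'(\theta),\qquad b:=\xi(\theta)-c\theta,
$$
and take $p$ from Lemma \ref{lem:fast} $(a)$. For $s\le\kappa$ we have $Z(s)=c\int_s^\kappa\frac{d\sigma}{\rho\sigma^\beta}\le cH(s)$, and for $s>\kappa$ we have $Z(s)<0<cH(s)$. By convexity, for all $s\in(0,2\kappa)$,
$$
b+Z(s)\le b+cH(s)\le\xi(H(s))=(C/s)^{1/\alpha}.
$$
By \eqref{kappa} and \eqref{u-}, $u_0\ge s$ on $(-\infty,(C/s)^{1/\alpha}]$, so \eqref{order} holds. Now \eqref{line} gives $u(t,x)>\lambda$ for $x\le\xi(\theta)+c-\tau$. Since $c\ge\tau$ for large $t$,
$$
u(t,x)>\lambda\quad\text{for }x\le\big(CW(t-\tau-1)\big)^{1/\alpha}.
$$
Take $\rho=r-\ep/2$ and use \eqref{asympt}. This proves the lower bound in Theorem \ref{th} $(iii)$, and that in $(i)$ when $\Gamma=\frac1\alpha$. \qed

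\subsection{Acceleration by fast diffusion}

Assume $\beta<2-m$, that is $q<1$. Condition \eqref{u-} is not used here. For large $\theta$, Lemma \ref{lem:fast} $(b)$ applies with
$$
\delta:=\frac1{W(\theta)},\qquad c:=\sqrt{qm\rho}\;W(\theta)^{\frac{2-m-\beta}2}.
$$
Splitting the integral at $\sigma=\delta$, we find
$$
\frac{Z(0)}c\le\frac1\rho\int_0^1\frac{\sigma^{m-1}}{(\sigma+\delta)^q}\,d\sigma\le\frac{\delta^{1-\beta}}{m\rho}+H(\delta)=\frac1{m\rho}+\frac qm\,\theta.
$$
Proposition \ref{prop:wave} with $b=-Z(0)$ shows that, for $t>\tau$,
\begin{equation}\label{diff}
u(t,x)>\lambda\quad\text{for }x\le c\left(t-\tau-\frac1{m\rho}-\frac qm\,\theta\right)-\tau.
\end{equation}
It remains to choose $\theta$ in terms of $t$.

$\bullet$ If $\beta=1$, then $q=m$. Take $\rho=r-\ep/2$ and $\theta=t-\tau-\frac1{m\rho}-1$. The bound in \eqref{diff} equals $c-\tau\sim\text{const}\cdot e^{\rho\frac{1-m}2t}$. This proves the lower bound in Theorem \ref{th} $(i)$ when $\Gamma=\frac{1-m}2$.

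$\bullet$ If $\beta>1$, take $\rho=r/2$ and $\theta=\frac m{2q}t$. The bound in \eqref{diff} is equivalent to
$$
\frac{ct}2\sim2k\,t^{1+\frac{2-m-\beta}{2(\beta-1)}}=2k\,t^{\frac{\beta-m}{2(\beta-1)}}
$$
for some $k=k(m,\beta,r)>0$. This proves the lower bound in $(iv)$. \qed

\medskip

The lower bound in $(ii)$ is Corollary \ref{cor:linear}, so all the lower bounds are established.

\section{Upper bounds on the level sets}\label{s:upper}

We assume \eqref{u+} and \eqref{f+}. In part $(ii)$ of the theorem, \eqref{f+} holds on all of $[0,1]$ after enlarging $\overline r$. We now define $H$ and $W$ with $\rho:=\overline r+\ep/2$. Choose $M\ge\overline C$ and $T\ge0$ such that
\begin{equation}\label{MT}
\big(MW(T)\big)^\Gamma\ge x_0\qquad\text{and}\qquad\frac{m(m+\Gamma)}{\Gamma^2M^{2\Gamma}}\,W(T)^{-2(\Gamma-\Gamma_0)}\le\frac\ep2.
\end{equation}
If $\Gamma>\Gamma_0$ we take $M=\overline C$ and $T$ large. If $\Gamma=\Gamma_0$ we take $T=0$ and $M$ large.

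\begin{lem}[One supersolution for all regimes]\label{lem:super}
Let $g(x):=Mx^{-1/\Gamma}$. Set $w(t,x):=1$ for $x\le(MW(t+T))^\Gamma$, and elsewhere define $w(t,x)\in(0,1)$ by
$$
H(w(t,x))=H(g(x))-t-T.
$$
Then $u\le w$.
\end{lem}

\begin{proof}
The function $w$ is positive and continuous. By Lemma \ref{lem:comp} we only have to consider the region where $w<1$. There $w$ is smooth, $x>x_0$, $g\le w$ and $g\le1/W(T)\le1$. Since $1/\Gamma\le\alpha$, we have $u_0\le g\le w$ in this region, which gives the ordering at $t=0$.

Differentiating the definition of $w$, we obtain $\partial_tw=\rho w^\beta$ and $\partial_xw=-w^\beta g^{1-\beta}/(\Gamma x)$, and then
$$
\partial_{xx}(w^m)=\frac{m\,w^\beta}{\Gamma^2x^2}\Big[(m+\beta-1)\,w^{m+\beta-2}g^{2-2\beta}+(\Gamma+1-\beta)\,w^{m-1}g^{1-\beta}\Big].
$$
The two coefficients in the bracket are nonnegative and add up to $m+\Gamma$. Since $g\le w\le1$,
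$$
w^{m-1}g^{1-\beta}\le w^{m+\beta-2}g^{2-2\beta}\le\max\big(g^{2-2\beta},g^{m-\beta}\big)=g^{-2\Gamma_0}.
$$
Using $x^{-2}=(g/M)^{2\Gamma}$ and \eqref{MT}, we get
$$
\partial_{xx}(w^m)\le\frac{m(m+\Gamma)}{\Gamma^2M^{2\Gamma}}\,g^{2(\Gamma-\Gamma_0)}\,w^\beta\le\frac\ep2\,w^\beta.
$$
Hence $\mathcal Lw\ge(\rho-\frac\ep2-\overline r)w^\beta=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th}]
By Lemma \ref{lem:super}, for every $\lambda\in(0,1)$,
$$
u(t,x)<\lambda\quad\text{for }x>\big(MW(t+T+H(\lambda))\big)^\Gamma,
$$
where $M$ does not depend on $\lambda$. We apply \eqref{asympt} with $a=\Gamma$. For $\beta=1$ this gives the upper bound in $(i)$. For $\beta>1$ it shows that
$$
\big((\overline r+\ep)M^{\beta-1}(\beta-1)t\big)^{\frac\Gamma{\beta-1}}
$$
is an upper bound. In $(ii)$ we have $\Gamma=\beta-1$. In $(iii)$ we have $\Gamma=\frac1\alpha>\Gamma_0$, so that $M=\overline C$. In $(iv)$ we have $\Gamma=\frac{\beta-m}2$. These are the announced bounds.
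\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Alfaro, {\it Slowing Allee effect versus accelerating heavy tails in monostable reaction diffusion equations}, Nonlinearity 30 (2017), 687--702.

\bibitem{AG} M. Alfaro and T. Giletti, {\it Interplay of nonlinear diffusion, initial tails and Allee effect on the speed of invasions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1223--1255; arXiv:1711.10364.

\bibitem{AG2} M. Alfaro and T. Giletti, {\it When fast diffusion and reactive growth both induce accelerating invasions}, Commun. Pure Appl. Anal. 18 (2019), 3011--3034; arXiv:1809.07038.

\bibitem{AV} A. Audrito and J. L. V\'azquez, {\it The Fisher-KPP problem with doubly nonlinear ``fast'' diffusion}, Nonlinear Anal. 157 (2017), 212--248.

\bibitem{BCZ} E. Bouin, J. Coville and X. Zhang, {\it Acceleration or finite speed propagation in weakly monostable reaction-diffusion equations}, arXiv:2312.09614.

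\bibitem{Eng} H. Engler, {\it Relations between travelling wave solutions of quasilinear parabolic equations}, Proc. Amer. Math. Soc. 93 (1985), 297--302.

\bibitem{GK} B. H. Gilding and R. Kersner, {\it Travelling Waves in Nonlinear Diffusion-Convection Reaction}, Birkh\"auser, 2004.

\bibitem{HR} F. Hamel and L. Roques, {\it Fast propagation for KPP equations with slowly decaying initial conditions}, J. Differential Equations 249 (2010), 1726--1745.

\bibitem{Hen} C. Henderson, {\it Propagation of solutions to the Fisher-KPP equation with slowly decaying initial data}, Nonlinearity 29 (2016), 3215--3240.

\bibitem{HP} M. A. Herrero and M. Pierre, {\it The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{Kato} T. Kato, {\it Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{KM} J. R. King and P. M. McCabe, {\it On the Fisher-KPP equation with fast nonlinear diffusion}, Proc. R. Soc. Lond. A 459 (2003), 2529--2546.

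\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Vaz} J. L. V\'azquez, {\it The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
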